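\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,left=22mm,right=18mm,top=20mm,bottom=27mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Finite-dimensional structure of polynomial pushforwards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a log-concave measure $\mu$ on $\R^n$ and a polynomial mapping $f\colon\R^n\to\R^k$ of degree at most $d$ with absolutely continuous image measure. We prove that, for every $p<\infty$, the measure $\mu\circ f^{-1}$ is exactly a sum of $m$ images of $L^p$ densities on $\R^m$ under polynomial mappings of degree at most $d$. The number $m$ depends only on $k$, $d$, and $p$, and all bounds are independent of $n$. This is a nonlinear counterpart of Pr\'ekopa's theorem on marginals. It also gives, at the level of distributions, a version of Kane's Gaussian structure theorem which holds for all log-concave measures and at all scales simultaneously.

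As a consequence, the small exponents in the inequalities of Carbery--Wright and Kosov--Zhukova improve to $1-1/p$ away from an algebraic hypersurface of bounded degree. We also show that a small-ball estimate of order $\alpha$ implies dimension-free Fourier decay of every order less than $\alpha/(1+2\alpha)$, whatever the degree. Glazer and Mikulincer conjectured decay of order $\alpha$. We disprove this by an example in the plane.
\end{abstract}
\maketitle

\section{Introduction}

A linear image of a log-concave measure is again log-concave. By this theorem of Pr\'ekopa, linear images of high-dimensional convex bodies are no more complicated than log-concave measures on the target space. No comparable description has been available for polynomial images. Their theory, developed by Bourgain~\cite{Bourgain}, Carbery and Wright~\cite{CW}, Nazarov, Sodin, and Volberg~\cite{NSV}, Kosov~\cite{Kos18,Kos25}, and Kosov and Zhukova~\cite{KZ}, consists of dimension-free inequalities.

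In this paper we prove a dimension-free structure theorem for these measures. We write $\mathcal P_d(\R^n;\R^k)$ for the polynomial mappings of degree at most $d$. As in \cite{KZ}, the class $\mathcal P_{d,k}^{\rm lc}$ consists of the limits in distribution of vectors $f(W)$, where $f\in\mathcal P_d(\R^n;\R^k)$, $W$ is log-concave, and $n$ is arbitrary. It contains all vectors with components in the sum of the Wiener chaoses of orders at most $d$. We assume that $d\ge2$.

\subsection{Set estimates}

For $X\in\mathcal P_{d,k}^{\rm lc}$ with nonconstant components, let $\Sigma^d(X)$ be the covariance matrix of the monomials of degrees $1,\ldots,d^{k-1}$ in the standardized components of $X$. We call $X$ \emph{$\eta$-nondegenerate} if
\[
\EE X_j=0,\quad \EE X_j^2=1\quad\forall j\in\{1,\ldots,k\},
\quad\text{and}\quad \det\Sigma^d(X)\ge\eta.
\]
After standardization, every $X\in\mathcal P_{d,k}^{\rm lc}$ with a density is $\eta$-nondegenerate for some $\eta>0$, and $\eta=1$ if $k=1$. In answer to a question from \cite{AGL}, Kosov and Zhukova \cite{KZ} proved that such vectors satisfy
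\begin{equation}\label{eq-KZ}
\PP(X\in A)\le C(k,d,\eta)\bigl(\lambda_k(A)\bigr)^{\alpha_0},
\qquad \alpha_0:=\tfrac1{k(d-1)+1},
\end{equation}
for all Borel sets $A\subset\R^k$. For $k=1$ and intervals $A$, this is the Carbery--Wright inequality.

The exponent $\alpha_0$ is sharp. However, \eqref{eq-KZ} does not say where the distribution can be singular, or how many singularities it can have. The localization method behind \eqref{eq-KZ} reduces the dimension separately for each set $A$, and the resulting low-dimensional measures may have unrelated singularities.

\begin{example}\label{ex-lines}
Let $\mu$ be the standard Gaussian measure on $\R^2$, and let $f(x)=x_1^2+x_2$. The density of $\mu\circ f^{-1}$ is bounded. Yet the conditional density of $f$ on the line $x_2=y$ blows up at $y$, for every $y\in\R$.
\end{example}

\subsection{Finite-dimensional models}

For a polynomial mapping $h$, let $\|h\|:=\max_{|u|\le1}|h(u)|$ and $\Delta_h:=\det(J_hJ_h^*)$, where $J_h$ is the Jacobian matrix.

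\begin{definition}
For $m\in\mathbb N$ and $b\ge1$, a \emph{model} is an element of the compact set
\[
\mathcal H(m,b):=\bigl\{h\in\mathcal P_d(\R^m;\R^k)\colon \|h\|\le b,\ \|\Delta_h\|\ge1/b\bigr\}.
\]
The \emph{reference measure} $\kappa_m$ is the probability measure on $\R^m$ with density proportional to $\exp(-|u|^{1/(4d)})$.
\end{definition}

The exact form of $\kappa_m$ is unimportant. It has a bounded density and moments of all orders.

\subsection{The dimension-free structure theorem}

Our main result says that boundedly many models describe the entire distribution.

\begin{theorem}\label{th-main}
Let $k\ge1$, $d\ge2$, $1<p<\infty$, and $\eta>0$. There exist $m=m(k,d,p)\in\mathbb N$ and $C=C(k,d,p,\eta)$ such that, for every $\eta$-nondegenerate $X\in\mathcal P_{d,k}^{\rm lc}$, there are $h_1,\ldots,h_m\in\mathcal H(m,C)$ with
\begin{equation}\label{eq-main}
\PP(X\in A)\le C\Bigl(\sum_{j=1}^m\kappa_m(h_j\in A)\Bigr)^{1-1/p}
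\end{equation}
for every Borel set $A\subset\R^k$. Moreover,
\begin{equation}\label{eq-repr}
X\stackrel{\rm law}{=}h_J(Y),
\end{equation}
where $(J,Y)$ is a random element of $\{1,\ldots,m\}\times\R^m$ and $Y$ has a density with respect to $\kappa_m$ of $L^p(\kappa_m)$ norm at most $C$.
\end{theorem}

Thus, every such distribution is a finite-dimensional algebraic object multiplied by an $L^p$ factor. The ambient dimension does not affect the complexity of this object.

The closest earlier result is the diffuse decomposition theorem of Kane~\cite{Kane}, an analytic relative of the regularization theorems in \cite{Schmidt,GT,AH}. Given a scalar Gaussian polynomial and a scale $\eps$, it provides an approximation by a polynomial in boundedly many polynomials whose joint density, averaged at the scale $\eps$, is at most $\eps^{-c}$. That decomposition depends on $\eps$, and its proof uses Gaussian rotation invariance. In Theorem~\ref{th-main}, the log-concave measure is arbitrary, the models are uniformly normalized, and one exact representation serves all scales. On the other hand, Kane's inner functions are polynomials, and we make no such claim about $Y$.

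\begin{remark}
We do not know whether $p=\infty$ is admissible. In particular, \eqref{eq-main} does not recover the endpoint exponent in \eqref{eq-KZ}. The value of $m$ given by the proof is very large.
\end{remark}

\subsection{Location of singularities}

The first application shows that the dependence of the exponent in \eqref{eq-KZ} on $k$ and $d$ is caused by a small algebraic set.

\begin{corollary}\label{cor-sing}
In the setting of Theorem~\ref{th-main}, there is a nonzero polynomial on $\R^k$ of degree at most $D(k,d,p)$ whose zero set $Z$ has the following property. For every $\delta>0$ and every Borel set $A$ with $\operatorname{dist}(A,Z)\ge\delta$,
\begin{equation}\label{eq-sing}
\PP(X\in A)\le C(k,d,p,\eta)\bigl(\delta^{-k}\lambda_k(A)\bigr)^{1-1/p}.
\end{equation}
For $k=1$, the finite set $Z$ can be chosen so that this also holds with $\delta^{\frac1d-1}$ in place of $\delta^{-1}$.
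\end{corollary}

The rate $\delta^{\frac1d-1}$ is that of the density of the $d$-th power of a Gaussian variable.

\subsection{Small-ball estimates and Fourier decay}

For scalar polynomials, both the small-ball probabilities and the Fourier transform admit dimension-free bounds of order $1/d$, see \cite{CW,Kos18,Kos25}. Glazer and Mikulincer asked whether a better small-ball estimate,
\begin{equation}\label{eq-small}
\sup_{y\in\R}\mu(|f-y|\le t)\le Kt^\alpha\quad\forall t>0,
\end{equation}
forces better Fourier decay. For $1/d<\alpha<1$, they conjectured the bound $C(K,d)|\xi|^{-\alpha}$, see \cite[Conjecture~1.7]{GM}. We obtain a decay exponent independent of the degree and show that the conjectured one is too large.

\begin{theorem}\label{th-fourier}
{\rm (i)} Let $0<\alpha\le1$ and $0<\beta<\frac{\alpha}{1+2\alpha}$. If a log-concave measure $\mu$ on $\R^n$ and a polynomial $f$ of degree at most $d$ satisfy \eqref{eq-small}, then
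\[
\Bigl|\int e^{i\xi f}\,d\mu\Bigr|\le C(K,d,\alpha,\beta)\,|\xi|^{-\beta}\quad\forall\xi\ne0.
\]

{\rm (ii)} There are $c>0$, log-concave measures $\mu_l$ on $\R^2$, polynomials $f_l$ of degree $4$, and numbers $\xi_l\to\infty$ such that the densities of $\mu_l\circ f_l^{-1}$ are bounded by $6$, while
\[
\Bigl|\int e^{i\xi_lf_l}\,d\mu_l\Bigr|\ge c\,\xi_l^{-7/8}.
\]
Hence the conjecture fails for every $\alpha\in(7/8,1)$.
\end{theorem}

\subsection{Strategy of the proof}

We first construct models in a fixed dimension $N$. The constants may depend on $N$, but the number of models and the number of their variables may not. The construction repeatedly splits off products of forms of lower degree. It does not refer to any scale, and a pigeonhole argument shows that each scale is served by one of its stages.

Since the models have bounded complexity, the relation ``these models give the right bound on this cube'' has Vapnik--Chervonenkis dimension bounded independently of $N$. We may therefore choose $N$ much larger than this dimension. The localization lemma then supplies models for any prescribed bounded number of cubes. Finally, the piercing argument of Alon and Kleitman~\cite{AK}, in the form used in \cite{Mat,MY}, selects boundedly many models which serve all cubes. This overcomes the difficulty in Example~\ref{ex-lines}.

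\subsection{Notation}

All log-concave measures are probability measures. Lebesgue measure is denoted by $\lambda$ or $\lambda_k$, and $A^\eps$ is the closed $\eps$-neighborhood of $A$. For a cube $I$, the cube $tI$ has the same center and is $t$ times larger. For a mapping $h$ on $\R^m$, set
\[
\Lambda_h(A,T):=\lambda_m\bigl(\{u\in[-T,T]^m\colon h(u)\in A\}\bigr),
\]
where $\lambda_0$ is the unit mass.

A \emph{form} is a homogeneous polynomial. A \emph{tuple} is a finite sequence of forms on $\R^N$ with prescribed degrees in $\{1,\ldots,d\}$, zero forms being allowed. An identity $w=h\circ w'$ is a \emph{graded representation} if every monomial $u^{\mathbf a}$ of $h_i$ satisfies $\sum_ja_j\deg w_j'=\deg w_i$. In this case $\deg h\le d$. Compositions of graded representations are graded.

In Sections~\ref{sect-prelim} and~\ref{sect-models}, the constants $C,c>0$ may depend on $N$ and on the numerical parameters of the statement. Bounds on the number of forms never depend on $N$.

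\subsection{Structure of the paper}

Section~\ref{sect-prelim} contains the estimates involving strength. Section~\ref{sect-models} constructs the models in fixed dimension. Theorem~\ref{th-main} is proved in Section~\ref{sect-main}, and its applications in Section~\ref{sect-appl}.

\section{Preliminary dimension-dependent estimates in terms of strength}\label{sect-prelim}

Let $\mathcal S_R^e$ be the set of forms of degree $e$ of strength at most $R$, that is, sums of at most $R$ products of two forms of positive degree. In particular, $\mathcal S_R^1=\{0\}$. For a form $F$ of degree $e$, set
\[
\delta_R(F):=\inf\{\|F-G\|\colon G\in\mathcal S_R^e\}.
\]
This quantity is absolutely homogeneous in $F$ and does not increase under restriction to a subspace.

\subsection{A Markov--Bernstein-type inequality}

The next lemma is a quantitative form of the coefficient extraction used by Draisma~\cite{Draisma} and by Bik, Draisma, and Eggermont~\cite{BDE}.

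\begin{lemma}\label{lem-bernstein}
Let $w=(q,g)$ be a tuple of at most $s$ forms on $\R^N$, where the forms in $q$ have degree $e$ and those in $g$ have degree less than $e$. For every polynomial $K(a,b)$ of degree at most $D$ and every $x$ with $|x|\le1$,
\[
\delta_{es}\bigl(\langle\nabla_aK(w(x)),q\rangle\bigr)\le C(N,e,D)\,\|K\circ w\|.
\]
\end{lemma}

\begin{proof}
Let $\Phi$ be the homogeneous part of degree $e$ of $v\mapsto K(w(x+v))$. By the equivalence of norms on polynomials of degree at most $eD$, we have $\|\Phi\|\le C\|K\circ w\|$.

Expand $K$ at $w(x)$, and split each $w_i(x+v)-w_i(x)$ into homogeneous parts in $v$. The linear term of the expansion contributes $\langle\nabla_aK(w(x)),q(v)\rangle$ to $\Phi$. Every other contribution is divisible by one of the homogeneous parts of degrees $1,\ldots,e-1$. There are fewer than $es$ such parts, so these contributions add up to an element of $\mathcal S_{es}^e$.
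\end{proof}

\subsection{Oscillatory integrals}

Let $\omega=\omega_N$ be the distribution of $\tau W$, where $W$ is a standard Gaussian vector in $\R^N$ and $\tau-1$ is an independent standard exponential variable. Considering $\tau\in[t,t+1]$ with $t=1+|x|^{2/3}$, we see that the density of $\omega$ is at least $c\exp(-C|x|^{2/3})$. Every isotropic log-concave density $\varrho$ on $\R^N$ satisfies
\begin{equation}\label{eq-iso}
c\,I_{\{|x|\le1/9\}}\le\varrho(x)\le Ce^{-c|x|},
\end{equation}
see \cite[Theorem~5.14]{LV} and \cite[proofs of Lemmas~2.5 and~3.4]{KZ}. Hence $\varrho\,dx\le C\omega$. Also,
\begin{equation}\label{eq-tail}
\omega\bigl(|x|>C\log^2(1/\eps)\bigr)\le\eps\quad\forall\eps\in(0,1/2].
\end{equation}

Estimates of the following kind go back to Birch~\cite{Birch} and Schmidt~\cite{Schmidt}. A related Gaussian statement is in \cite{Kane}.

\begin{lemma}\label{lem-weyl}
For $e\le d$ and $B\in\mathbb N$, there is $R=R(e,B)$ such that, for every polynomial $\phi$ on $\R^N$ of degree at most $e$ with homogeneous part $F$ of degree $e$,
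\[
\Bigl|\int e^{i\phi}\,d\omega\Bigr|\le C\,\delta_R(F)^{-B}.
\]
\end{lemma}

\begin{proof}
Conditioning on $\tau\ge1$, we may replace $\omega$ by the standard Gaussian measure. The case $e=1$ is then clear. Let $e\ge2$ and $r:=2^{e-1}B$. Choose $\ell$ so large that, with $n_0:=\ell+r+e$,
\begin{equation}\label{eq-count}
en_0+\ell(r+e)<\ell(\ell+1)/2.
\end{equation}
Let $V$ be the space of forms of degree $e$ on $\R^{n_0}$, and put $R:=e\dim V$. We may assume that $\delta:=\delta_R(F)>0$.

\smallskip
{\bf Step 1.}
Let $\mathbf v=(v_1,\ldots,v_{e-2})$ be unit vectors in $\R^{n_0}$, let $\partial_{\mathbf v}:=\partial_{v_1}\ldots\partial_{v_{e-2}}$, and let $E$ be an $\ell$-dimensional subspace orthogonal to them. The linear map $G\mapsto(\partial_{\mathbf v}G)|_E$ from $V$ to quadratic forms on $E$ has a uniformly bounded right inverse. Indeed, take a unit vector $z\in E^\perp$ with $|\langle z,v_i\rangle|\ge c$ for all $i$, which is possible by choosing $z$ at random. With $P_E$ the orthogonal projection,
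\[
\partial_{\mathbf v}\bigl(\langle z,\cdot\rangle^{e-2}\,Q\circ P_E\bigr)=(e-2)!\prod_i\langle z,v_i\rangle\;Q\circ P_E.
\]
Let $\mathcal D$ be the set of $G\in V$ with $(\partial_{\mathbf v}G)|_E=0$ for some such pair $(\mathbf v,E)$. Each pair imposes $\ell(\ell+1)/2$ independent conditions. By \eqref{eq-count}, the semialgebraic set $\mathcal D$ has dimension less than $\dim V$. Fix a nonzero polynomial $P$ on $V$ which vanishes on $\mathcal D$.

\smallskip
{\bf Step 2.}
For an $N\times n_0$ matrix $L$, let $q(L)$ be the vector of coefficients of $F\circ L\in V$. Its components are forms of degree $e$ in $L$. For a unit vector $z\in\R^{n_0}$ and $x\in\R^N$,
\[
\langle\xi,q(xz^*)\rangle=F(x)\sum_{|\mathbf a|=e}\binom e{\mathbf a}\xi_{\mathbf a}z^{\mathbf a}.
\]
For a suitable $z$, the last sum is at least $c|\xi|$ in absolute value. Hence $\delta_R(\langle\xi,q\rangle)\ge c\delta|\xi|$. Lemma~\ref{lem-bernstein}, applied on the space of matrices, gives $\delta\|(\nabla K)\circ q\|\le C\|K\circ q\|$ whenever $\deg K\le\deg P$. By iteration,
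\[
\delta^{|\mathbf b|}\,\|(\partial^{\mathbf b}P)\circ q\|\le C\|P\circ q\|
\quad\text{for all multi-indices }\mathbf b.
\]
Some derivative of $P$ is a nonzero constant, so $\|P\circ q\|>0$. Choose $L$ maximizing $|P(q(L))|$ on the Hilbert--Schmidt unit ball, and put $G:=F\circ L$. By Taylor's formula, $P$ has no zeros within distance $c\delta$ of $G$. Thus, $\operatorname{dist}(G,\mathcal D)\ge c\delta$.

Given unit vectors $\mathbf v$, let $t$ be the $r$-th largest absolute value of an eigenvalue of the quadratic form $\partial_{\mathbf v}G$. This form has norm at most $t$ on a subspace of codimension $r-1$, and hence on some $E$ as in Step~1. The right inverse gives $\operatorname{dist}(G,\mathcal D)\le Ct$. Therefore, $t\ge c\delta$.

\smallskip
{\bf Step 3.}
A standard Gaussian vector in $\R^N$ is distributed as $W'+LZ$, where $Z$ is standard Gaussian in $\R^{n_0}$ and $W'$ is independent of $Z$. It suffices to bound $|\EE e^{i\psi(Z)}|$ for polynomials $\psi$ with leading form $G$.

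Write two independent copies of $Z$ as $(U\pm H)/\sqrt2$, with $U$ and $H$ independent and standard Gaussian. The difference of the two values of $\psi$ is a polynomial in $U$ of degree at most $e-1$, whose part of degree $e-1$ is $2^{1-e/2}\partial_HG$. Doing this $e-2$ times and using the Cauchy--Schwarz inequality, we obtain
\[
|\EE e^{i\psi(Z)}|^{2^{e-2}}\le\EE_{H_1,\ldots,H_{e-2}}\bigl|\EE_Ue^{iQ(U)}\bigr|,
\]
where $Q$ has degree at most two and quadratic part $c\,\partial_{H_1}\ldots\partial_{H_{e-2}}G$. If $t_j$ are the eigenvalues of this part, then, by Step~2,
\[
|\EE_Ue^{iQ(U)}|\le\prod_j(1+4t_j^2)^{-1/4}\le C\Bigl(\delta\prod_i|H_i|\Bigr)^{-r/2}.
\]
Since $r/2<n_0$, the expectation of the right-hand side is $C\delta^{-r/2}$. As $r/2=2^{e-2}B$, the lemma follows.
\end{proof}

\subsection{Decompositions with bounded factors}

In a strength decomposition, large products may cancel. We now show that this can be avoided at the cost of using more forms.

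\begin{lemma}\label{lem-bounded}
For $0\le e\le d$ and $s\in\mathbb N$, there is $s'=s'(d,e,s)$ with the following property. Let $w$ be a tuple of at most $s$ forms of degree at most $e$. Let $\mathcal F\subset\R[w]$ be a finite family of forms of degrees in $\{0,\ldots,d\}$ and norms at most $1$. Then there is a tuple $w'$ of at most $s'$ forms of degree at most $e$ and norm at most $1$ such that each $\phi\in\mathcal F$ has a graded representation $\phi=H\circ w'$ with coefficients bounded by $C(N,d,e,s)$.
\end{lemma}

\begin{proof}
We use induction on $e$. For $e=0$, the family consists of constants. For $e\ge1$, write $w=(q,g)$ as in Lemma~\ref{lem-bernstein}. We may assume that $q$ has $t\ge1$ components, each of norm at most $1$. Fix graded representations $\phi=H_\phi\circ w$. For a polynomial $K(a,b)$, let $|K|$ be the largest absolute value of its coefficients, and set
\[
|K|_*:=\|K\circ w\|+\sigma|K|,
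\]
where $\sigma\in(0,1]$ is so small that $|H_\phi|_*\le2$ for all $\phi\in\mathcal F$. The set
\[
\Xi:=\{\nabla_aK(w(x))\colon\deg K\le d,\ |K|_*\le2,\ |x|\le1\}\subset\R^t
\]
is compact. Taking $K=a_i$ shows that it contains the standard basis. Choose $\xi^1,\ldots,\xi^t\in\Xi$ with maximal absolute determinant. By Cramer's rule, all elements of $\Xi$ have coordinates in $[-1,1]$ in this basis.

Let $\tilde\partial_i$ be the partial derivatives in the new variables $\tilde a_i=\langle\xi^i,a\rangle$, so that $\nabla_aK=\sum_i(\tilde\partial_iK)\xi^i$. For $\deg K\le d$, it follows that $\|(\tilde\partial_iK)\circ w\|\le|K|_*$. Moreover, $\tilde\partial_i$ is a combination of the $\partial_{a_j}$ with coefficients in $[-1,1]$, because $\Xi$ contains the standard basis. Hence $|\tilde\partial_iK|_*\le(1+sd)|K|_*$. Iterating, we get
\begin{equation}\label{eq-derivs}
\|(\tilde\partial^{\mathbf a}H_\phi)\circ w\|\le C\quad\text{for all }\mathbf a.
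\end{equation}

By Lemma~\ref{lem-bernstein}, $\langle\xi^i,q\rangle=G_i+q_i'$ with $G_i\in\mathcal S_{es}^e$ and $\|q_i'\|\le C$. Let $\tilde H_\phi$ denote $H_\phi$ in the variables $(\tilde a,b)$. Two applications of Taylor's formula give
\[
\phi=\sum_{\mathbf a}\frac{(q')^{\mathbf a}}{\mathbf a!}\,\phi_{\mathbf a},
\qquad
\phi_{\mathbf a}:=\tilde\partial^{\mathbf a}\tilde H_\phi(G,g)
=\sum_{\mathbf b}\frac{(-q')^{\mathbf b}}{\mathbf b!}\,(\tilde\partial^{\mathbf a+\mathbf b}H_\phi)\circ w.
\]
By \eqref{eq-derivs}, the forms $\phi_{\mathbf a}$ have norms at most $C$. They belong to the algebra generated by $g$ and the factors of the $G_i$. These are at most $s+2es^2$ forms of degree less than $e$. Apply the induction hypothesis to the forms $\phi_{\mathbf a}/C$, and append the forms $q_i'/C$ to the resulting tuple.
\end{proof}

\begin{corollary}\label{cor-bounded}
Every $G$ in the closure of $\mathcal S_R^e$ has a graded representation $G=H\circ g$, where $g$ consists of at most $R'(d,R)$ forms of degree less than $e$ and norm at most $1$, and the coefficients of $H$ are bounded by $C\|G\|$.
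\end{corollary}

\begin{proof}
For $0\ne G\in\mathcal S_R^e$, apply Lemma~\ref{lem-bounded} to $G/\|G\|$ and the tuple of factors. The bounds pass to the closure by compactness.
\end{proof}

\section{Construction of the models in fixed dimension}\label{sect-models}

\subsection{Regularization at all scales}

\begin{theorem}\label{th-reg}
For $s\in\mathbb N$ and $\theta\in(0,1)$, there is $m=m(d,s,\theta)$ with the following property. Let $w$ be a tuple of at most $s$ forms on $\R^N$ with norms at most $b$. Then there are at most $m$ graded representations $w=h\circ w'$, each with $w'$ of length at most $m$ and with $\|h\|,\|w'\|\le C$, such that, for every $\eps\in(0,1/2]$, one of them satisfies
\begin{equation}\label{eq-reg}
\omega(w\in A)\le C\eps^{-\theta}\Lambda_h\bigl(A^\eps,C\log^{2d}(1/\eps)\bigr)+C\eps
\end{equation}
for all Borel sets $A$. Here $C=C(N,d,s,\theta,b)$.
\end{theorem}

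\begin{proof}
Let $e$ be the highest degree in $w$, and let $t$ be the number of forms of this degree. We use lexicographic induction on $(e,t)$, for all $s,\theta,b$ at once. The empty tuple is trivial. Put
\[
\vartheta:=\theta/(4t+4),\qquad J:=\lceil2t/\vartheta\rceil.
\]

{\bf Step 1.}
We construct tuples $w^j=(q^j,g^j)$, $0\le j\le J$, starting from $w^0=w$. Here $q^j$ consists of $t$ forms of degree $e$, and the forms in $g^j$ have lower degree. The length of $w^j$ will be at most a number $s_j$ depending only on $d,s,\theta,j$. Given $w^j$, let
\[
B_j:=\lceil(2s_j+2)/\vartheta\rceil,\qquad R_j:=R(e,B_j),\qquad
\sigma_j:=\min_{|\xi|=1}\delta_{R_j}(\langle\xi,q^j\rangle).
\]
After an orthogonal transformation of $q^j$, the minimum is attained at the first basis vector. Let $G$ be a point nearest to $q_1^j$ in the closure of $\mathcal S_{R_j}^e$. Then
\[
q_1^j=G+\sigma_jq_1',\qquad\|q_1'\|\le1,\qquad\|G\|\le2\|q_1^j\|.
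\]
To obtain $w^{j+1}$, replace $q_1^j$ by $q_1'$, and append to $g^j$ the forms which Corollary~\ref{cor-bounded} provides for $G$. This gives graded representations $w=H_j\circ w^j$ with $\|H_j\|,\|w^j\|\le C$ and
\[
H_j(a,y)=(M_ja,0)+H_j(0,y),\qquad|\det M_j|=\sigma_0\ldots\sigma_{j-1},
\]
where $M_j$ is a $t\times t$ matrix. Finally, transform $q^J$ orthogonally so that the length of the first column of $M_J$ is its least singular value. Let $\bar w$ be $w^J$ without its first form.

The induction hypothesis, with $\vartheta$ in place of $\theta$, applies to $g^0,\ldots,g^{J-1}$ and to $\bar w$. We take for $w$ all the representations with outer mappings
\begin{equation}\label{eq-models}
(a,u)\mapsto H_j(a,\bar h(u)),\qquad 0\le j\le J.
\end{equation}
For $j<J$, here $a\in\R^t$ and $\bar h$ runs over the mappings obtained for $g^j$. For $j=J$, here $a\in\R$ and $\bar h$ runs over those obtained for $\bar w$. The number and the lengths of these representations are bounded in terms of $d,s,\theta$.

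In proving \eqref{eq-reg}, we may assume that $\eps$ is small, since otherwise the term $C\eps$ suffices. Put $r:=\eps^2$. By \eqref{eq-tail}, there is $T_0=C\log^{2d}(1/\eps)$ such that $\omega(|w^j|>T_0)\le\eps$ for all $j$. Below, $T$ is a sufficiently large constant multiple of $T_0$.

\smallskip
{\bf Step 2.}
Suppose that $\sigma_j\ge\eps^\vartheta$ for some $j<J$. Write $(q,g)$ for $w^j$, and partition its target space into cubes $I\times I'$ of side $r$. Let $\chi_I$ be a rescaled translate of a fixed smooth function with values in $[0,1]$, equal to $1$ on $I$ and supported in $2I$. Define $\chi_{I'}$ likewise. Then
\[
\chi_I(a)=\int\psi_I(\xi)e^{i\langle\xi,a\rangle}\,d\xi,\qquad\|\psi_I\|_1\le C,\qquad\|\psi_I\|_\infty\le Cr^t,
\]
and
\[
\omega(q\in I,\ g\in I')\le\int|\psi_I(\xi)|\,\Bigl|\int e^{i\langle\xi,q\rangle}\chi_{I'}(g)\,d\omega\Bigr|\,d\xi.
\]
For $|\xi|\le\eps^{-2\vartheta}$, we bound the inner integral by $\omega(g\in2I')$. For larger $\xi$, we have $\delta_{R_j}(\langle\xi,q\rangle)\ge\eps^{-\vartheta}$. Expanding $\chi_{I'}$ in a Fourier integral adds to the phase only terms of degree less than $e$. By Lemma~\ref{lem-weyl}, the inner integral is then at most $C\eps^{\vartheta B_j}$. Thus,
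\[
\omega(q\in I,\ g\in I')\le C\eps^{-2\vartheta t}r^t\,\omega(g\in2I')+Cr^{s_j}\eps^2.
\]

Let $E:=\{z\colon|z|\le T_0,\ H_j(z)\in A\}$. We sum over the cubes meeting $E$, of which there are at most $(CT_0/r)^{s_j}$. Since the cubes $2I'$ have bounded overlap,
\[
\omega(w\in A)\le C\eps^{-2\vartheta t}\int_{|a|\le2T_0}\omega(g\in F_a)\,da+C\eps,
\qquad F_a:=\{y\colon(a,y)\in E^{Cr}\}.
\]
The induction hypothesis at the scale $r$ gives a mapping $\bar h$, independent of $a$, with
\[
\omega(g\in F_a)\le Cr^{-\vartheta}\Lambda_{\bar h}\bigl((F_a)^r,T\bigr)+Cr.
\]
If $\bar h(u)\in(F_a)^r$, then $(a,\bar h(u))\in E^{Cr}$, and so $H_j(a,\bar h(u))\in A^{CT_0^dr}\subset A^\eps$. For the corresponding mapping $h$ in \eqref{eq-models}, we conclude that
\[
\omega(w\in A)\le C\eps^{-2\vartheta(t+1)}\Lambda_h(A^\eps,T)+CT_0^t\eps^{2-2\vartheta t}+C\eps.
\]
Since $2\vartheta(t+1)=\theta/2$, this implies \eqref{eq-reg}.

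\smallskip
{\bf Step 3.}
Suppose that $\sigma_j<\eps^\vartheta$ for all $j<J$. Then $|\det M_J|\le\eps^{2t}$, so the first column of $M_J$ has length at most $r$. Separating the first variable, we have $|H_J(a,z)-H_J(0,z)|\le r|a|$ for $a\in\R$. Let
\[
F:=\{z\colon|z|\le T_0,\ H_J(0,z)\in A^{T_0r}\}.
\]
By the induction hypothesis for $\bar w$ at the scale $r$,
\[
\omega(w\in A)\le\omega(\bar w\in F)+\eps\le Cr^{-\vartheta}\Lambda_{\bar h}(F^r,T)+C\eps.
\]
If $|a|\le1$ and $\bar h(u)\in F^r$, then $H_J(a,\bar h(u))\in A^\eps$. Hence $\Lambda_{\bar h}(F^r,T)\le\Lambda_h(A^\eps,T)$ for the corresponding $h$ in \eqref{eq-models}, and \eqref{eq-reg} follows again.
\end{proof}

\subsection{Nondegenerate models}

We use the following results of Kosov and Zhukova.

\begin{theorem}[{\cite[Corollary~1.9, Lemmas~2.13, 3.2, 5.1, Theorem~3.5]{KZ}}]\label{th-KZ}
\leavevmode

{\rm (a)} Convergence in distribution in $\mathcal P_{d,k}^{\rm lc}$ implies convergence of all moments. An $\eta$-nondegenerate $X\in\mathcal P_{d,k}^{\rm lc}$ has a density $\varrho$ with $\|\varrho(\cdot+z)-\varrho\|_1\le C(k,d,\eta)|z|^{\alpha_0}$.

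{\rm (b)} Let $W$ be an isotropic log-concave vector in $\R^N$, and let $f\in\mathcal P_d(\R^N;\R^k)$. If $\operatorname{Var}f_j(W)\ge1/2$ for all $j$ and $\det\Sigma^d(f(W))\ge\eta$, then $\EE\Delta_f(W)\ge c(N,k,d,\eta)>0$.

{\rm (c)} For such $W$ and every $f\in\mathcal P_d(\R^N;\R^k)$ with $\EE\Delta_f(W)\ge a>0$ and $\sum_j\operatorname{Var}f_j(W)\le b$, the density $\varrho$ of $f(W)$ satisfies
\[
\|\varrho(\cdot+z)-\varrho\|_1\le C(N,k,d)\,(b^{k-1}/a)^{\alpha_0/2}|z|^{\alpha_0}.
\]
\end{theorem}

In \cite{KZ}, regularity is stated as a bound on $\int\varrho\,\partial_v\varphi$. The shift estimates follow by taking $v=z/|z|$ and $\varphi(y)=\frac12\int_0^{|z|}\phi(y+tv)\,dt$, with $\phi$ smooth and $|\phi|\le1$.

\begin{corollary}\label{cor-fixed}
For $\theta\in(0,1)$, there is $m_0=m_0(k,d,\theta)$ with the following property. Let $W$ be a log-concave vector supported in an affine subspace of dimension at most $N$. Let $f$ be a polynomial mapping into $\R^k$ of degree at most $d$ such that
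\begin{equation}\label{eq-moments}
\operatorname{Var}f_j(W)\ge\tfrac12,\quad\EE f_j(W)^2\le2\quad\forall j,
\qquad\det\Sigma^d(f(W))\ge\tfrac\eta2.
\end{equation}
Then, with $C_0=C_0(N,k,d,\theta,\eta)$, there are $h_1,\ldots,h_{m_0}\in\mathcal H(m_0,C_0)$ such that
\[
\PP(f(W)\in A)\le C_0\eps^{-\theta}\sum_{l=1}^{m_0}\Lambda_{h_l}\bigl(A^\eps,C_0\log^{2d}(1/\eps)\bigr)+C_0\eps
\]
for all $\eps\in(0,1/2]$ and all Borel sets $A$.
\end{corollary}

\begin{proof}
After an affine change of variables, $W$ is isotropic in a space of dimension at most $N$. By \eqref{eq-iso}, $\|f\|\le C$ and the law of $W$ is at most $C\omega$. Apply Theorem~\ref{th-reg}, at the scale $\eps/C$, to the $kd$ homogeneous parts of $f$ of positive degree. Adding up these parts and $f(0)$ gives representations $f=h_l\circ w_l$ with $\|h_l\|,\|w_l\|\le C$, and the required estimate.

By Theorem~\ref{th-KZ}(b), $\|\Delta_f\|\ge c$. The chain rule gives $\Delta_f\le C\,\Delta_{h_l}\circ w_l$ on the unit ball. Hence $\|\Delta_{h_l}\|\ge c$, by the equivalence of norms. Finally, repeating mappings and adding unused variables does not decrease the right-hand side.
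\end{proof}

\section{Proof of the main theorem}\label{sect-main}

We need three known results. The first is a special case of the localization lemma of Fradelizi and Gu\'edon.

\begin{theorem}[\cite{FG}, see also {\cite[Theorem~4.2]{KZ}}]\label{th-loc}
Let $\mu$ be a compactly supported log-concave measure on $\R^n$, and let $u_1,\ldots,u_N$ be continuous functions. There is a compactly supported log-concave measure $\nu$, carried by an affine subspace of dimension at most $N$, such that $\int u_i\,d\nu\ge\int u_i\,d\mu$ for all $i$.
\end{theorem}

An equality can be imposed by using both $u_i$ and $-u_i$.

\begin{theorem}[\cite{HW}]\label{th-net}
For every $V$ there is $M(V)$ with the following property. Given a probability measure on a finite set and a family of subsets of VC dimension at most $V$, some set of at most $M(V)$ points meets every member of measure at least $1/2$.
\end{theorem}

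\begin{theorem}[\cite{CLR,DM,vdD}]\label{th-tame}
The volume of the members of a semialgebraic family of sets of finite volume, as a function of the parameter, is definable in the o-minimal structure $\R_{\rm an,exp}$. Every family of sets definable in an o-minimal structure has finite VC dimension.
\end{theorem}

\medskip\noindent
{\bf Proof of Theorem~\ref{th-main}.}
Put $\vartheta:=\alpha_0/(8p)$, and take $m_0$ from Corollary~\ref{cor-fixed} with $\theta:=\vartheta/(2k+1)$. A \emph{system} is an element $\mathbf h=(h_1,\ldots,h_{m_0})$ of $\mathcal P_d(\R^{m_0};\R^k)^{m_0}$. Consider the relation
\begin{equation}\label{eq-relation}
\sum_{l=1}^{m_0}\Lambda_{h_l}(I,T)\ge a
\end{equation}
between systems and triples $(I,T,a)$, where $I\subset\R^k$ is a closed cube with sides parallel to the axes, $T>0$, and $a\in\R$. By Theorem~\ref{th-tame}, its fibers in either variable, and their complements, form families of VC dimension at most some $V=V(k,d,m_0)$. Set
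\[
M:=M(V),\qquad N:=M+2\dim\mathcal P_{2d^{k-1}}(\R^k;\R).
\]
Only now do we take the constant $C_0$ from Corollary~\ref{cor-fixed}, for this $N$. The order matters: $V$ does not depend on $C_0$.

Let $\mathcal K:=\mathcal H(m_0,C_0)^{m_0}$ and $T_r:=C_0\log^{2d}(r^{-2k-1})$. We may assume that $C_0\ge2$. We say that $\mathbf h\in\mathcal K$ \emph{serves} a closed dyadic cube $I$ of side $r\le1/2$ if
\begin{equation}\label{eq-serves}
\PP(X\in I)\le2C_0r^{-\vartheta}\sum_l\Lambda_{h_l}(4I,T_r)+2C_0r^{2k+1}.
\end{equation}
For each $I$, this is an instance of \eqref{eq-relation}.

\smallskip
{\bf Step 1.}
We show that any $M$ cubes $I_1,\ldots,I_M$ are served by a common system. Choose continuous functions $\chi_i$ with values in $[0,1]$, equal to $1$ on $I_i$ and supported in $2I_i$. Approximate $X$ by polynomial images of log-concave measures, and restrict these measures to large balls. By Theorem~\ref{th-KZ}(a), we obtain a compactly supported log-concave $\mu$ and a mapping $f$ which satisfy \eqref{eq-moments} and
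\[
\int\chi_i(f)\,d\mu\ge\tfrac12\PP(X\in I_i),\qquad i=1,\ldots,M.
\]
Theorem~\ref{th-loc} gives a log-concave $\nu$ of dimension at most $N$ which satisfies the same $M$ inequalities, and under which $f$ has the same moments up to order $2d^{k-1}$. In particular, \eqref{eq-moments} holds for $\nu$. Take the system given by Corollary~\ref{cor-fixed} for $\nu$. If $I_i$ has side $r$, then the estimate with $A=2I_i$ and $\eps=r^{2k+1}$ shows that this system serves $I_i$.

\smallskip
{\bf Step 2.}
We show that there are $M$ systems such that every cube is served by one of them. Let $\mathcal I$ be a finite family of cubes, and let $\pi$ be a probability measure on $\mathcal I$. Apply Theorem~\ref{th-net} to the sets
\[
\{I\in\mathcal I\colon\mathbf h\text{ does not serve }I\},\qquad\mathbf h\in\mathcal K.
\]
By Step~1, some system serves all the resulting cubes. The cubes which it does not serve must then have $\pi$-measure less than $1/2$.

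There are only finitely many subsets of $\mathcal I$, so the minimax theorem for matrix games applies. It gives a finitely supported probability measure on $\mathcal K$ under which each $I\in\mathcal I$ is served with probability at least $1/2$. We apply Theorem~\ref{th-net} again, now to the sets $\{\mathbf h\colon\mathbf h\text{ serves }I\}$. This gives $M$ systems which together serve all of $\mathcal I$.

For a closed cube $I$, the function $h\mapsto\Lambda_h(4I,T)$ is upper semicontinuous, by Fatou's lemma. Hence the $M$-tuples of systems containing one which serves $I$ form a closed subset of the compact space $\mathcal K^M$. These subsets have the finite intersection property, so they have a common point.

Let $h_1,\ldots,h_m$, where $m:=Mm_0$, be all the mappings in these $M$ systems, regarded as mappings on $\R^m$. Then \eqref{eq-serves}, with the sum over $l\le m$, holds for every dyadic cube of side at most $1/2$. From now on, constants depend only on $k,d,p,\eta$.

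\smallskip
{\bf Step 3.}
We pass from cubes to Borel sets. Fix a dyadic $r\le1/2$. Let $\varrho$ be the density of $X$, and let $\bar\varrho$ be its average over the dyadic cubes of side $r$. By Theorem~\ref{th-KZ}(a), $\|\bar\varrho-\varrho\|_1\le Cr^{\alpha_0}$. Let $\varrho_l$ be the density of the measure $\Lambda_{h_l}(\cdot,T_r)$. Apply Theorem~\ref{th-KZ}(c) to the uniform distribution on $[-\sqrt3,\sqrt3]^m$ and the mapping $u\mapsto h_l(T_ru/\sqrt3)$, with $a=c$ and $b=CT_r^{2d}$. This yields
\[
\|\varrho_l(\cdot+z)-\varrho_l\|_1\le CT_r^C|z|^{\alpha_0}.
\]
By Step~2, for almost every $y$,
\[
\bar\varrho(y)\le Cr^{-\vartheta-k}\sum_l\int_{[-3r,3r]^k}\varrho_l(y+z)\,dz+Cr^{k+1}.
\]
We integrate over $A\cap\{|y|\le1/r\}$ and use $\PP(|X|>1/r)\le kr^2$ to obtain
\[
\PP(X\in A)\le Cr^{-\vartheta}\sum_l\Lambda_{h_l}(A,T_r)+CT_r^Cr^{\alpha_0-\vartheta}.
\]
On $[-T_r,T_r]^m$, the density of $\kappa_m$ is at least $c\exp(-C\sqrt{\log(1/r)})\ge cr^\vartheta$. With $\bar\kappa:=\frac1m\sum_l\kappa_m\circ h_l^{-1}$, it follows that
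\[
\PP(X\in A)\le Cr^{-2\vartheta}\bar\kappa(A)+Cr^{\alpha_0/2}.
\]
Take $r$ comparable to $\bar\kappa(A)^{2/\alpha_0}$, or let $r\to0$ if $\bar\kappa(A)=0$. We get
\begin{equation}\label{eq-final}
\PP(X\in A)\le C\,\bar\kappa(A)^{1-\frac1{2p}},
\end{equation}
which implies \eqref{eq-main}.

\smallskip
{\bf Step 4.}
By \eqref{eq-final}, the law of $X$ has a density $v$ with respect to $\bar\kappa$. Taking $A=\{v>t\}$ gives $\bar\kappa(v>t)\le(C/t)^{2p}$, and hence $\|v\|_{L^p(\bar\kappa)}\le C$. Define $(J,Y)$ by
\[
\PP(J=j,\ Y\in du)=\tfrac1m\,v(h_j(u))\,\kappa_m(du).
\]
Then $h_J(Y)$ has the law $v\bar\kappa$, which is \eqref{eq-repr}. The density $\frac1m\sum_jv\circ h_j$ of $Y$ has $L^p(\kappa_m)$ norm at most $\|v\|_{L^p(\bar\kappa)}$, by Jensen's inequality.
\qed

\section{Applications}\label{sect-appl}

\subsection{The singular set}

We use standard facts on semialgebraic sets, see \cite{vdD,YC}. Projections, selections, and smooth cell decompositions preserve bounded complexity. By the Cauchy--Crofton formula, a semialgebraic set of dimension at most $j$ and bounded complexity has $j$-dimensional Hausdorff measure at most $CT^j$ in a ball of radius $T$. The next lemma is a case of Yomdin's quantitative Sard theorem \cite{YC}.

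\begin{lemma}\label{lem-sard}
For $h\in\mathcal P_d(\R^m;\R^k)$ and $T,t>0$,
\[
\lambda_k\bigl(h(\{|u|\le T,\ \Delta_h(u)\le t^2\})\bigr)\le C(k,d,m)\,T^kt.
\]
\end{lemma}

\begin{proof}
For each point of the image, select one preimage in the given set semialgebraically. The selected points form a set of dimension at most $k$, whose $k$-dimensional measure is at most $CT^k$. The Jacobian of $h$ along it is at most $\Delta_h^{1/2}\le t$, and the area formula gives the claim.
\end{proof}

\noindent
{\bf Proof of Corollary~\ref{cor-sing}.}
By \eqref{eq-main}, it suffices to find $Z$ for a single $h\in\mathcal H(m,C)$ so that the density of $\kappa_m\circ h^{-1}$ is at most $C\operatorname{dist}(y,Z)^{-k}$ almost everywhere. Define
\[
\Psi(y):=\sup\bigl\{(1+|u|)^{-k-1}\Delta_h(u)^{-1/2}\colon h(u)=y\bigr\}\in[0,\infty],
\]
with $\Psi=0$ outside the image of $h$. The coarea formula and the volume bound for the fibers show that the density is at most $C\Psi$ almost everywhere. Applying Lemma~\ref{lem-sard} on the shells $2^j\le1+|u|<2^{j+1}$ and summing, we get
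\begin{equation}\label{eq-weak}
\lambda_k(\Psi\ge t)\le C/t\quad\forall t>0.
\end{equation}
The function $\Psi$ is semialgebraic of complexity bounded in terms of $k,d,m$, and it is finite almost everywhere. Hence, outside the zero set $Z$ of a nonzero polynomial of bounded degree, it is finite and $C^1$, and each partial derivative has locally constant sign. If $\operatorname{dist}(y,Z)\ge\delta$, then $\Psi\ge\Psi(y)$ on one orthant of the open ball of radius $\delta$ around $y$. Now \eqref{eq-weak} gives $\Psi(y)\le C\delta^{-k}$.

For $k=1$, we use a monotonicity argument as in \cite{BGZZ}. Let $\pi$ be the product of $m$ Cauchy distributions, so that $\kappa_m\le C\pi$. The Cauchy distribution is at most $C\sum_{j\ge0}2^{-j}U_j$, where $U_j$ is uniform on $[-2^j,2^j]$. On any box containing the unit ball, $h$ has oscillation at least $c$, and hence variance at least $c$. The Carbery--Wright inequality on these boxes gives $\pi(|h-y|\le\delta)\le C\delta^{1/d}$.

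By Theorem~\ref{th-tame}, applied to the region under the density of $\pi$, the function $(h,y)\mapsto\pi(h\le y)$ is definable. The monotonicity theorem and uniform finiteness \cite{vdD} give a set $Z$ of at most $D(d,m)$ points such that the density of $\pi\circ h^{-1}$ is monotone on each component of $\R\setminus Z$. If $\operatorname{dist}(y,Z)\ge\delta$, its value at $y$ is therefore at most $\delta^{-1}\pi(|h-y|\le\delta)\le C\delta^{\frac1d-1}$.
\qed

\subsection{Fourier decay}\leavevmode

\medskip\noindent
{\bf Proof of Theorem~\ref{th-fourier}(i).}
By restricting $\mu$ to large balls and doubling $K$, we may assume that it has compact support. We may also assume that $\xi\ge2$ and that
\[
S:=\Bigl|\int e^{i\xi f}\,d\mu\Bigr|=\int\cos(\xi f+\varphi)\,d\mu>0,
\]
for a suitable $\varphi\in\R$. Fix $p>1$ and $\delta,\gamma>0$, and let $D=D(1,d,p)$. For $k=1$, the estimate \eqref{eq-sing} is invariant under affine changes of $X$, so it holds for all nonconstant $X\in\mathcal P_{d,1}^{\rm lc}$.

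\smallskip
{\bf Step 1.}
The law of $f$ has no atoms. Hence there are $D$ points dividing $\R$ into open intervals $I_0,\ldots,I_D$ such that each set $\{f\in I_i\}$ contributes $S/(D+1)$ to the last integral. Let $U$ be the $\delta$-neighborhood of these points. Choose continuous functions $\chi,\chi_0,\ldots,\chi_D$ with values in $[0,1]$ as follows. The function $\chi$ equals $1$ on $U$ and vanishes outside $U^\delta$, and $\chi_i$ equals the indicator of $I_i$ outside $U$.

Theorem~\ref{th-loc} gives a log-concave $\nu$ of dimension at most $2D+8$ with the same integrals of $f$, $f^2$, $\chi(f)$, and $\chi_i(f)\cos(\xi f+\varphi)$ as $\mu$. By \eqref{eq-small}, both $\mu(f\in U)$ and $\nu(f\in U)$ are at most $C\delta^\alpha$. Let $Z$ be the set given by Corollary~\ref{cor-sing} for $\nu\circ f^{-1}$. It has at most $D$ points, so it misses some $I_i$. The interval $I:=I_i\setminus U$ satisfies $\operatorname{dist}(I,Z)\ge\delta$, and
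\[
\frac S{D+1}\le C\delta^\alpha+\Bigl|\int_{\{f\in I\}}e^{i\xi f}\,d\nu\Bigr|.
\]

{\bf Step 2.}
Choose coordinates in which $\nu$ is isotropic. For each $j$, consider the set
\[
\{f\in I,\ |\partial_jf|>\gamma,\ |\partial_if|\le\gamma\text{ for }i<j\}.
\]
Each line parallel to the $j$-th axis meets it in at most $C$ intervals on which $\partial_jf$ is monotone. The density of $\nu$ is unimodal on the line. By van der Corput's first derivative test and \eqref{eq-iso}, this set contributes at most $C/(\xi\gamma)$ to the integral.

On the rest of $\{f\in I\}$, we have $|\nabla f|\le C\gamma$. Take $T=C\log\xi$ with $\nu(|x|>T)\le1/\xi$. By Lemma~\ref{lem-sard}, $f$ maps $\{|x|\le T,\ |\nabla f|\le C\gamma\}$ to a set of measure at most $C\gamma T$. Applying \eqref{eq-sing} to the part of this set lying in $I$, we conclude that
\[
S\le C\Bigl(\delta^\alpha+(\xi\gamma)^{-1}+\xi^{-1}+(\gamma\delta^{-1}\log\xi)^{1-1/p}\Bigr).
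\]
Let $\beta_0:=\alpha/(1+2\alpha)$, $\delta:=\xi^{-\beta_0/\alpha}$, and $\gamma:=\xi^{\beta_0-1}$. Then $\gamma/\delta=\xi^{-\beta_0}$. It remains to choose $p$ with $(1-1/p)\beta_0>\beta$.
\qed

\medskip\noindent
{\bf Proof of Theorem~\ref{th-fourier}(ii).}
For a large integer $l$, put
\[
q:=2\pi l,\qquad a:=q^{-2},\qquad b:=10q^{-3/2},\qquad\xi:=q^4/100,
\]
so that $\xi b^2=q$. Let
\[
z:=x_2-x_1^2,\qquad f:=z^2+b^2x_1,\qquad\phi_0:=0,\qquad\phi_1(x_1):=a(1+\cos qx_1).
\]
Since $\phi_j''\ge-1$, the sets
\[
K_j:=\{0\le x_1\le1,\ x_1^2+\phi_j(x_1)\le x_2\le2\},\qquad j=0,1,
\]
are convex. The function $z+b$ is concave and positive on them. Hence the measures $\nu_j:=(z+b)I_{K_j}\,dx$ have log-concave densities. For large $l$, their masses lie in $[1/4,4]$. In the coordinates $(x_1,z)$, we see that the density of $\nu_j\circ f^{-1}$ at $y$ is at most
\[
\int_{\{0\le x_1\le1,\ b^2x_1<y\}}\Bigl(\frac12+\frac b{2\sqrt{y-b^2x_1}}\Bigr)\,dx_1\le\frac32.
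\]
After normalization, both image densities are therefore bounded by $6$.

On the other hand,
\[
\int e^{i\xi f}\,d(\nu_0-\nu_1)=\int_0^1e^{iqx_1}\int_0^{\phi_1(x_1)}e^{i\xi z^2}(z+b)\,dz\,dx_1.
\]
For $0\le z\le2a$ and large $l$, we have $|e^{i\xi z^2}(z+b)-b|\le z+b\xi z^2\le b/20$. Also,
\[
\int_0^1e^{iqx_1}\phi_1\,dx_1=a/2,\qquad\int_0^1\phi_1\,dx_1=a.
\]
Thus, the difference has absolute value at least $ab/2-ab/20\ge ab/3$. For one of the two normalized measures, the oscillatory integral has absolute value at least $ab/24=c\,\xi^{-7/8}$.
\qed

\begin{thebibliography}{99}

\bibitem{AK} N. Alon, D. Kleitman, \emph{Piercing convex sets and the Hadwiger--Debrunner $(p,q)$-problem}, Adv. Math. 96 (1992).

\bibitem{AH} T. Ananyan, M. Hochster, \emph{Small subalgebras of polynomial rings and Stillman's conjecture}, J. Amer. Math. Soc. 33 (2020).

\bibitem{AGL} N. Avni, I. Glazer, M. Larsen, \emph{Fourier and small ball estimates for word maps on unitary groups}, arXiv:2402.11108.

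\bibitem{BGZZ} S. Basu, S. Guo, R. Zhang, P. Zorin-Kranich, \emph{A stationary set method for estimating oscillatory integrals}, arXiv:2103.08844.

\bibitem{BDE} A. Bik, J. Draisma, R. H. Eggermont, \emph{Polynomials and tensors of bounded strength}, Commun. Contemp. Math. 21 (2019), arXiv:1805.01816.

\bibitem{Birch} B. J. Birch, \emph{Forms in many variables}, Proc. Roy. Soc. London Ser. A 265 (1962).

\bibitem{Bourgain} J. Bourgain, \emph{On the distribution of polynomials on high dimensional convex sets}, Lecture Notes in Math. 1469, Springer, 1991.

\bibitem{CW} A. Carbery, J. Wright, \emph{Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$}, Math. Res. Lett. 8 (2001).

\bibitem{CLR} G. Comte, J.-M. Lion, J.-P. Rolin, \emph{Nature log-analytique du volume des sous-analytiques}, Illinois J. Math. 44 (2000).

\bibitem{Draisma} J. Draisma, \emph{Topological Noetherianity of polynomial functors}, J. Amer. Math. Soc. 32 (2019).

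\bibitem{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge Univ. Press, 1998.

\bibitem{DM} L. van den Dries, C. Miller, \emph{On the real exponential field with restricted analytic functions}, Israel J. Math. 85 (1994).

\bibitem{FG} M. Fradelizi, O. Gu\'edon, \emph{A generalized localization theorem and geometric inequalities for convex bodies}, Adv. Math. 204 (2006).

\bibitem{GM} I. Glazer, D. Mikulincer, \emph{Anti-concentration of polynomials: $L^p$ balls and symmetric measures}, arXiv:2603.22664.

\bibitem{GT} B. Green, T. Tao, \emph{The distribution of polynomials over finite fields, with applications to the Gowers norms}, Contrib. Discrete Math. 4 (2009).

\bibitem{HW} D. Haussler, E. Welzl, \emph{$\eps$-nets and simplex range queries}, Discrete Comput. Geom. 2 (1987).

\bibitem{Kane} D. M. Kane, \emph{A structure theorem for poorly anticoncentrated Gaussian chaoses and applications to the study of polynomial threshold functions}, arXiv:1204.0543.

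\bibitem{Kos18} E. Kosov, \emph{Fractional smoothness of images of logarithmically concave measures under polynomials}, J. Math. Anal. Appl. 462 (2018).

\bibitem{Kos25} E. Kosov, \emph{Oscillatory integrals with polynomial phase and regularity of distributions}, arXiv:2511.02679.

\bibitem{KZ} E. Kosov, A. Zhukova, \emph{Nondegeneracy and regularity of polynomial pushforwards}, arXiv:2608.01516.

\bibitem{LV} L. Lov\'asz, S. Vempala, \emph{The geometry of logconcave functions and sampling algorithms}, Random Structures Algorithms 30 (2007).

\bibitem{Mat} J. Matou\v sek, \emph{Bounded VC-dimension implies a fractional Helly theorem}, Discrete Comput. Geom. 31 (2004).

\bibitem{MY} S. Moran, A. Yehudayoff, \emph{Sample compression schemes for VC classes}, J. ACM 63 (2016).

\bibitem{NSV} F. Nazarov, M. Sodin, A. Volberg, \emph{The geometric Kannan--Lov\'asz--Simonovits lemma, dimension-free estimates for volumes of sublevel sets of polynomials, and distribution of zeros of random analytic functions}, St. Petersburg Math. J. 14 (2003).

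\bibitem{Schmidt} W. M. Schmidt, \emph{The density of integer points on homogeneous varieties}, Acta Math. 154 (1985).

\bibitem{YC} Y. Yomdin, G. Comte, \emph{Tame geometry with application in smooth analysis}, Lecture Notes in Math. 1834, Springer, 2004.

\end{thebibliography}

\end{document}
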